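\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bs}{\boldsymbol}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Amalgamated powers in arbitrary class]{Ideal growth in amalgamated powers of rings and quiver representations of arbitrary class}
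\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Schein proved that, up to an explicit factor, one rational function in $q$, $q^m$, $q^{-s}$, $q^{-ms}$ gives the zeta functions of all amalgamated powers of a nilpotent algebra or quiver representation of class two. We remove the hypothesis on the class. For an arbitrary quiver representation, amalgamated over a subrepresentation, their formula holds if and only if all arrows vanish on the quotient. For an arbitrary algebra, amalgamated over a central ideal, the ideal zeta function of the $m$-th power is the $m$-th moment of a single function with respect to Cohen--Lenstra weights. We deduce that, if the ideal is cyclic, one finite set of exceptional primes and one finite list of point counts serve for all $m$. This is false for ideals of rank two. For ideals of any rank, the degree of ideal growth is $\gamma m+O(1)$ for an explicit constant $\gamma$, which may be irrational.
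\end{abstract}

\maketitle

\section{Introduction}

\subsection{Amalgamated powers}
An \emph{algebra} in this paper is a free module $L$ of finite rank with a bilinear product $[\ ,\,]$. We assume neither identities nor nilpotency. Following Grunewald, Segal, and Smith~\cite{GSS}, put $\zeta_L(s)=\sum_I[L:I]^{-s}$, where $I$ runs over the two-sided ideals of finite index. The base ring is either $\Z$ or a compact discrete valuation ring $A$. In the second case $\pi$ is a uniformizer, $k$ is the residue field, and $q=|k|$. Identities between local zeta functions are identities of power series in $t=q^{-s}$. For the zero product one has
\begin{equation}\label{equ:abelian}
\zeta_{A^n}(s)=\prod_{i=0}^{n-1}\frac{1}{1-q^{i}t}=\sum_{j\ge0}t^j\prod_{i=1}^{j}\frac{q^{n+i-1}-1}{q^i-1}.
\end{equation}
We write $\N_0=\N\cup\{0\}$ and $[m]=\{1,\dots,m\}$, and $|\bs y|$ is the sum of the entries of a tuple $\bs y$.

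Fix a free module $J$. We call an algebra $L$ \emph{$J$-marked} if it contains $J$ as a direct summand of the underlying module and $[J,L]=[L,J]=0$. The amalgamated product
\[L*L'=(L\times L')/\{(u,-u):u\in J\}\]
of two such algebras is again $J$-marked, and $L^{*m}$ denotes the product of $m$ copies of $L$. For $J=0$ this is the direct power $L^m$.

Call a rational function in $X$ and $\bs T=(T_1,\dots,T_l)$ \emph{standard} if it is an element of $\Q[X^{\pm1},\bs T]$ divided by a product of nonzero factors $1-X^a\bs T^{\bs b}$ with $a\in\Z$ and $\bs b\in\N_0^l$. For a formula $\psi$ in the language of rings, let $\#\psi(k)$ be the number of tuples over $k$ that satisfy it.

Let $L$ be nilpotent of class two, with $J=[L,L]$ and $n=\rk L/J$. Bauer and Schein~\cite[Theorem~1.1]{BS} showed that, if $\operatorname{char}A$ is zero or large, there is a standard function $W$ such that
\begin{equation}\label{equ:BS}
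\zeta_{L^{*m}}(s)=\zeta_{A^{mn}}(s)\,W(q,q^m,q^{-s},q^{-ms})\qquad\text{for all }m\in\N.
\end{equation}
If $L$ is defined over $\Z$, then outside finitely many residue characteristics $W$ may be replaced by a fixed finite sum $\sum_i\#\psi_i(k)W_i$ \cite[Theorem~1.2]{BS}. In particular, neither the exceptional primes nor the formulae $\psi_i$ depend on $m$. From a computation in~\cite{dSW} for a Lie ring of class three amalgamated over its cyclic center, they suggested that there is no analogue in higher class~\cite[Remark~1.4]{BS}.

We determine what remains true in arbitrary class. The first answer is that the shape of~\eqref{equ:BS} depends only on whether the part being repeated is abelian.

\begin{thm}\label{thm:local}
Let $L_0$ and $L$ be $J$-marked $A$-algebras, and let $n=\rk L/J$.
\begin{enumerate}
\item Suppose that $L/J$ is abelian, and that $\operatorname{char}A$ is zero or exceeds a bound depending only on the ranks of $L_0$ and $L$. Then there is a standard function $W$ such that, for all $m\in\N$,
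\[\zeta_{L_0*L^{*m}}(s)=\zeta_{A^{mn}}(s)\,W(q,q^m,q^{-s},q^{-ms}).\]
\item If $L/J$ is not abelian, then no rational function $W$ satisfies this identity for all large $m$.
\end{enumerate}
\end{thm}

The algebra $L_0$ is arbitrary, and $L_0=J$ gives~\eqref{equ:BS} together with its converse. Theorem~\ref{thm:quiver} below is a more general statement, and it includes the uniform version of part~(1).

We next give a formula that replaces~\eqref{equ:BS} for every $L$, in every characteristic.

\begin{dfn}\label{def:character}
For an ideal $N$ of finite index in an $A$-algebra $L$, let
\[Z(N)=\{x\in L:[x,L]+[L,x]\le N\}\]
be the preimage of the center of $L/N$. Let $B$ be a finite $A$-module. A \emph{central character} of $L$ with values in $B$ is such an ideal $N$ together with a linear map $\phi\colon Z(N)\to B$ whose kernel is $N$. If $L$ is $J$-marked and $\theta\in\Hom(J,B)$, put
\[F_L(B,\theta;s)=\sum_{(N,\phi),\ \phi|_J=\theta}[L:Z(N)]^{-s}.\]
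This is a power series in $t$, since $[L:N]\le|B|\,[L:Z(N)]$.
\end{dfn}

\begin{thm}\label{thm:moment}
For any $J$-marked $A$-algebras we have $F_{L*L'}=F_LF_{L'}$. Moreover, for all $m\in\N$,
\begin{equation}\label{equ:moment}
\zeta_{L^{*m}}(s)=\prod_{j\ge1}(1-q^{-j-s})\sum_B\frac{|B|^{-s}}{|\Aut B|}\sum_{\theta\in\Hom(J,B)}F_L(B,\theta;s)^m,
\end{equation}
where $B$ runs over the isomorphism classes of finite $A$-modules.
\end{thm}

\begin{rem}
On the right of~\eqref{equ:moment}, the number $m$ occurs only as an exponent. It follows, for instance, that $\log\zeta_{L^{*m}}(s)$ is convex in $m$ for real $s>0$. If $L/J$ is abelian of rank $n$, then $Z(N)$ is determined by $\theta$, and $F_L(B,\theta;s)$ is the monomial $|B|^n[L:Z(N)]^{-s}$. This explains the variables $q^m$ and $q^{-ms}$ in~\eqref{equ:BS}. In Example~\ref{exm:M3} we compute $F_L$ for the ring of class three discussed in~\cite[Remark~1.4]{BS}.
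\end{rem}

For cyclic $J$, Theorem~\ref{thm:moment} allows us to extend the uniformity in $m$ of~\cite[Theorem~1.2]{BS} to arbitrary class. This covers direct powers of all algebras, and amalgamation over the center whenever the center is cyclic.

\begin{thm}\label{thm:uniform}
Assume that $\rk J\le1$.
\begin{enumerate}
\item Let $L$ be a $J$-marked $\Z$-algebra. There exist $M\in\N$ and formulae $\psi_1,\dots,\psi_r$ in the language of rings, all independent of $m$, with the following property. For each $m\in\N$ there are standard functions $W_{\bs j}(X,Y)$, indexed by $\bs j\in[r]^m$, such that
\[\zeta_{(L\otimes A)^{*m}}(s)=\sum_{\bs j\in[r]^m}\#\psi_{j_1}(k)\cdots\#\psi_{j_m}(k)\,W_{\bs j}(q,q^{-s})\]
for all $A$ with $\operatorname{char}k\ge M$.
\item For each $h\in\N$ there exists $M_h$ such that, if $\operatorname{char}A\ge M_h$ and $L$ is a $J$-marked $A$-algebra of rank $h$, then $\zeta_{L^{*m}}(s)$ is rational in $q^{-s}$ for every $m$.
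\end{enumerate}
\end{thm}

The bound on the rank of $J$ in part~(1) is optimal, even if $M$ is allowed to depend on $m$. The obstruction comes from cusp forms of unbounded weight.

\begin{thm}\label{thm:sharp}
There is a $\Z^2$-marked nilpotent Lie ring $L$ with the following property. No finite set of $\Q$-valued functions of the prime $p$ is such that, for each $m$ and $j$, the number of ideals of index $p^j$ in $L^{*m}$ agrees for almost all $p$ with a polynomial in these functions with coefficients in $\Q(p)$.
\end{thm}

The rate of growth, however, behaves well for every $J$. For a $\Z$-algebra $L$, let $\alpha(L)$ be the abscissa of convergence of $\zeta_L(s)$, that is, the degree of polynomial ideal growth. Put $\bar L=L/J$ and $\bar L_p=\bar L\otimes\Z_p$, and let $n_0$ be the torsion-free rank of $\bar L/[\bar L,\bar L]$. For an ideal $Z$ of index $p^{w(Z)}$ in $\bar L_p$, set
\[T_Z=Z/([Z,\bar L_p]+[\bar L_p,Z]),\qquad c_j(T_Z)=\dim_{\F_p}p^{j-1}T_Z/p^jT_Z.\]
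Write $x_+=\max(x,0)$. Define $\gamma(\bar L)$ to be the infimum of the real numbers $\sigma\ge n_0$ for which all but finitely many pairs $(p,Z)$ satisfy
\begin{equation}\label{equ:gamma}
\sum_{j\ge1}(c_j(T_Z)-\sigma)_+^2\le4\sigma\,w(Z).
\end{equation}
Since $c_j(T_Z)\le\rk\bar L$, we have $n_0\le\gamma(\bar L)\le\rk\bar L$.

\begin{thm}\label{thm:degree}
Let $L\ne J$ be a $J$-marked $\Z$-algebra, and let $\gamma=\gamma(L/J)$. For all $m\in\N$,
\[\gamma m-1\le\alpha(L^{*m})\le\gamma m+\rk L.\]
\end{thm}

In the setting of~\eqref{equ:BS} we have $\gamma=n$. For the free nilpotent Lie ring of class three on six generators, amalgamated over its center, $\gamma=33-18\sqrt2$; see Example~\ref{exm:free}.

\subsection{Counting normal subgroups}
Let $G$ be a finitely generated torsion-free nilpotent group, and let $C$ be a central subgroup with $G/C$ torsion-free. Let $G^{*m}$ be the central product of $m$ copies of $G$ over $C$. Choose a full Lie lattice $L$ in the Mal'cev Lie algebra of $G$, and put $J=L\cap\Q\log C$. For almost all $p$, the Lazard correspondence takes $(L\otimes\Z_p,J\otimes\Z_p)$ to the pro-$p$ completion of $(G,C)$. It respects products and quotients and matches ideals with normal subgroups of the same index. So, outside a finite set of primes that does not depend on $m$, the local normal zeta functions of $G^{*m}$ are the local ideal zeta functions of $L^{*m}$, and Theorem~\ref{thm:uniform}(1) applies to them when $C$ is cyclic. The global abscissae also agree~\cite[\S5]{dSG}. Hence Theorem~\ref{thm:degree} gives the degree of normal subgroup growth of $G^{*m}$ up to a bounded error.

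\subsection{Comparison with related work}
The general theory of du Sautoy and Grunewald~\cite{dSG} applies to each $L^{*m}$ separately, but the exceptional primes and the varieties that it produces depend on $m$. Explicit formulae for all direct powers are known for the Heisenberg Lie ring~\cite{SV} and for a larger family of Lie rings of class two~\cite{CSV}. Subalgebras of amalgamated powers of the Heisenberg Lie ring were recently enumerated by Shen and Voll~\cite{ShV}. We know of no earlier general result on the dependence of $\zeta_{L^{*m}}$ on $m$ beyond~\cite{BS}.

Several ingredients are borrowed. Proposition~\ref{pro:rewrite} extends the count in~\cite[Lemma~6.1]{GSS}, on which~\cite{BS} also rests. The weights in~\eqref{equ:moment} and the identities of Section~\ref{sec:modules} belong to the theory of Cohen and Lenstra~\cite{CL}. The multiplicativity of $F_L$ is modeled on the description of the irreducible characters of a central product of finite groups. The proof of Theorem~\ref{thm:sharp} uses du Sautoy's idea~\cite{dS} of encoding curves in a commutator matrix, together with Birch's moment formula~\cite{Birch}.

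We have not removed the restriction on the characteristic from the rationality statements. As in~\cite{BS}, it comes from the theory of $p$-adic integration. Theorem~\ref{thm:moment} and Propositions~\ref{pro:rewrite} and~\ref{pro:stable} hold in all characteristics.

\subsection{Quiver representations}
Let $Q=(V,E)$ be a finite quiver. A representation $\bs L$ of $Q$ consists of modules $L_v$ and a linear map $f_e\colon L_v\to L_{v'}$ for each arrow $e\colon v\to v'$. When the $L_v$ are free of finite rank, Lee and Voll~\cite{LV} define
\[\zeta_{\bs L}(\bs s)=\sum_{\bs\Lambda}\prod_{v\in V}[L_v:\Lambda_v]^{-s_v},\]
the sum being over the subrepresentations of finite index.

\begin{dfn}\label{def:pair}
A \emph{split pair} is such a representation $\bs L$ together with a subrepresentation $\bs J$ and module decompositions $L_v=U_v\oplus J_v$. Put $n_v=\rk U_v$ and $L_v^{*m}=U_v^m\oplus J_v$. For $i\in[m]$, let $\epsilon_i\colon L_v\to L_v^{*m}$ be the inclusion of the $i$-th copy, and let $\rho_i(x_1,\dots,x_m,u)=x_i+u$ be the projection onto it. The \emph{amalgamated power} $\bs L^{*m}$ is given by the modules $L_v^{*m}$ and the maps
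\[f_{e,i}=\epsilon_if_e\rho_i\qquad(e\in E,\ i\in[m]).\]
It is a representation of the quiver $Q^{*m}$ obtained by repeating each arrow $m$ times.
\end{dfn}

Consider the following conditions, each imposed on all arrows $e\colon v\to v'$:
\[\text{(a)}\quad f_e(L_v)\le J_{v'},\qquad\qquad\text{(b)}\quad f_e(J_v)=0.\]
The most general results of Bauer and Schein~\cite[Theorems~1.11 and~1.12]{BS} assume both, which forces nilpotency of class at most two. In that case Definition~\ref{def:pair} agrees with theirs. Condition~(a) alone places no restriction on $\bs L$. It holds whenever $\bs J$ is the saturation of the sum of the images of the arrows, which is the analogue of the derived subring. We show that (b) is superfluous and that (a) is necessary.

\begin{thm}\label{thm:quiver}
For a split pair over $A$, put
\[\Theta_m(\bs s)=\zeta_{\bs L^{*m}}(\bs s)\prod_{v\in V}\zeta_{A^{mn_v}}(s_v)^{-1},\qquad\bs x_m=\bigl(q,q^m,(q^{-s_v},q^{-ms_v})_{v\in V}\bigr).\]
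\begin{enumerate}
\item Suppose that \textup{(a)} holds, and that $\operatorname{char}A$ is zero or exceeds a bound depending only on $Q$ and the ranks of the $L_v$. Then there is a standard function $W$ with $\Theta_m(\bs s)=W(\bs x_m)$ for all $m\in\N$.
\item Given a split pair over $\Z$ satisfying \textup{(a)}, there exist $M\in\N$, formulae $\psi_1,\dots,\psi_r$ in the language of rings, and standard functions $W_1,\dots,W_r$ such that its base extension to any $A$ with $\operatorname{char}k\ge M$ satisfies
\[\Theta_m(\bs s)=\sum_{i=1}^r\#\psi_i(k)\,W_i(\bs x_m)\qquad\text{for all }m\in\N.\]
\item If \textup{(a)} fails, then no rational function $W$ satisfies $\Theta_m(\bs s)=W(\bs x_m)$ for all large $m$.
\end{enumerate}
\end{thm}

\begin{rem}
The bound in part~(2) must depend on the representation and not only on the ranks, contrary to the last sentence of~\cite[Theorem~1.12]{BS}. Indeed, the loop $(x,u)\mapsto(0,px)$ on $\Z\oplus\Z$ has different zeta functions over $\Z_p$ and over $\F_p[[\pi]]$, although the residue fields agree.
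\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:preliminaries} collects what we need from $p$-adic integration and about finite modules. Section~\ref{sec:quiver} proves Theorems~\ref{thm:quiver} and~\ref{thm:local}. Section~\ref{sec:central}, which is independent of Section~\ref{sec:quiver}, proves Theorem~\ref{thm:moment} and derives the remaining three theorems from it.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Rationality and uniformity}
Let $\Phi(\bs a,\bs y,C_1,\dots,C_g)$ be a formula in the language of valued fields. Here $\bs a$ is a tuple of field variables, $\bs y$ is an $l$-tuple of value group variables, and the $C_i$ are square matrices of field variables. We call $\Phi$ a \emph{definable family of lattices} if the following hold for every $A$ and every tuple $\bs a$ over $A$.
\begin{itemize}
\item If $\Phi$ holds, then $\bs y\in\N_0^l$, the $C_i$ have entries in $A$, and each of their row spans has index at most $q^{|\bs y|}$.
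\item The truth of $\Phi$ depends on the $C_i$ only through their row spans, and these determine $\bs y$.
\end{itemize}
Let $\Psi_{A,\bs a}(\bs T)$ be the sum of $\bs T^{\bs y}$ over all tuples of row spans that occur. The following known result is the only input from integration theory that we use.

\begin{pro}\label{pro:rational}
Let $\Phi$ be a definable family of lattices.
\begin{enumerate}
\item There exists $M$ such that, if $\operatorname{char}A=0$ or $\operatorname{char}A\ge M$, then for each $\bs a$ over $A$ there is a standard $W$ with $\Psi_{A,\bs a}(\bs T)=W(q,\bs T)$.
\item For each tuple $\bs a$ of integers there exist $M$, formulae $\psi_1,\dots,\psi_r$ in the language of rings, and standard $W_1,\dots,W_r$ such that $\Psi_{A,\bs a}(\bs T)=\sum_i\#\psi_i(k)W_i(q,\bs T)$ whenever $\operatorname{char}k\ge M$.
\end{enumerate}
\end{pro}

\begin{proof}
The upper triangular $h\times h$ matrices $(c_{ij})$ with a given row span of finite index have measure $(1-q^{-1})^h\prod_i|c_{ii}|^i$ \cite[Lemma~3.4]{BS}. Thus, up to a power of $1-q^{-1}$, the series $\Psi_{A,\bs a}(q^{-s_1},\dots,q^{-s_l})$ is the integral of $q^{y_0-\sum y_js_j}$ over a definable set, for definable integer-valued functions $y_0,\dots,y_l$. By the bound on the indices and~\eqref{equ:abelian}, it converges once all $\operatorname{Re}s_j$ exceed a constant independent of $A$.

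Part~(2) is now~\cite[Proposition~2.2]{BS}, the multivariable form of~\cite[Theorem~B]{BDOP}. In characteristic zero the $y_j$ are valuations of semi-algebraic functions, because $p$-adic fields have definable Skolem functions~\cite{vdD}. Part~(1) is then Denef's theorem in the form~\cite[Proposition~2.1]{BS}. In large positive characteristic it follows from~\cite[Theorem~4.1.1]{Nguyen}, applied to the equivalence relation of having the same row spans, with constant symbols for $\bs a$; compare~\cite[\S3.4]{BS}.
\end{proof}

\begin{lem}\label{lem:presburger}
Let $D\subseteq\Z^l$ be a Presburger set, and let $\eta_1,\eta_2\colon\Z^l\to\Z$ be affine. If $\eta_2|_D$ is non-negative and has finite fibers, then $\sum_{\bs u\in D}X^{\eta_1(\bs u)}Y^{\eta_2(\bs u)}$ is standard.
\end{lem}

\begin{proof}
By~\cite{ES}, the set $D$ is a finite disjoint union of sets $\bs u_0+\N_0\bs u_1+\dots+\N_0\bs u_g$ with $\bs u_1,\dots,\bs u_g$ linearly independent. The hypotheses force the linear part of $\eta_2$ to be positive on $\bs u_1,\dots,\bs u_g$. Now sum the geometric series.
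\end{proof}

\subsection{Two lemmas on finite modules}\label{sec:modules}
Both lemmas are classical; see~\cite{CL}. For a partition $\nu=(\nu_1\ge\nu_2\ge\cdots)$ with conjugate $\nu'$, put $A_\nu=\bigoplus_bA/\pi^{\nu_b}$. For a finitely generated $A$-module $P$, put $c_j(P)=\dim_k\pi^{j-1}P/\pi^jP$. Thus $c_j(A_\nu)=\nu'_j$. We write $\Epi$ and $\Inj$ for the sets of surjective and injective homomorphisms.

\begin{lem}\label{lem:epi}
We have $|\Hom(P,A_\nu)|=q^{\sum_jc_j(P)\nu'_j}$ and
\[|\Epi(P,A_\nu)|=|\Hom(P,A_\nu)|\prod_{b=1}^{\nu'_1}\bigl(1-q^{b-1-c_{\nu_b}(P)}\bigr).\]
In particular, $|\Aut A_\nu|\ge2^{-|\nu|}q^{\sum_j(\nu'_j)^2}$. If $\nu'_j\le c_j(P)$ for all $j$, then $P$ has at least $q^{\sum_j\nu'_j(c_j(P)-\nu'_j)}$ submodules with quotient isomorphic to $A_\nu$.
\end{lem}

\begin{proof}
The first formula is clear for cyclic modules and is additive. A map to $A_\nu$ is onto if and only if the reductions modulo $\pi$ of its components are linearly independent in $\Hom(P,k)$. The $b$-th reduction is equidistributed in the subspace of forms that lift to $A/\pi^{\nu_b}$. These subspaces increase with $b$ and have dimensions $c_{\nu_b}(P)$, which gives the product. For $P=A_\nu$ every factor is at least $1/2$. The last claim follows by comparing $|\Epi(P,A_\nu)|$ and $|\Aut A_\nu|$ factor by factor.
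\end{proof}

\begin{lem}\label{lem:mass}
For every finite $A$-module $C$,
\[\prod_{j\ge1}(1-q^{-j-s})\sum_B\frac{|B|^{-s}}{|\Aut B|}\,|\Inj(C,B)|=|C|^{-s}.\]
\end{lem}

\begin{proof}
Fix a finite module $D$. The group $\Aut B$ acts on the exact sequences $0\to C\to B\to D\to0$. The stabilizers are isomorphic to $\Hom(D,C)$, and the orbits are the extension classes with middle term $B$. Each injection with cokernel isomorphic to $D$ lies in $|\Aut D|$ such sequences. Hence
\[\sum_B\frac{|\{\iota\in\Inj(C,B):\operatorname{coker}\iota\simeq D\}|}{|\Aut B|}=\frac{|\Ext^1(D,C)|}{|\Hom(D,C)|\,|\Aut D|}=\frac1{|\Aut D|}.\]
For the last equality, a resolution $0\to A^g\to A^g\to D\to0$ exhibits $\Hom$ and $\Ext^1$ as the kernel and cokernel of an endomorphism of $C^g$. Multiply by $|C|^{-s}|D|^{-s}$ and sum over $D$, using the identity $\sum_D|D|^{-s}/|\Aut D|=\prod_{j\ge1}(1-q^{-j-s})^{-1}$ of~\cite[\S3]{CL}.
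\end{proof}

\section{Quiver representation zeta functions in arbitrary class}\label{sec:quiver}
Fix a split pair over $A$, with the notation of Definition~\ref{def:pair}.

\subsection{Rewriting the zeta function}
Assume~(a). For a family $\bs H$ of finite-index submodules $H_v\le J_v$, put
\[K_v=K_v(\bs H)=\{y\in L_v:f_e(y)\in H_{v'}\text{ for all arrows }e\colon v\to v'\}.\]
This has finite index in $L_v$. The family $\bs H$ is a subrepresentation of $\bs J$ exactly when $H_v\le K_v$ for all $v$.

\begin{pro}\label{pro:rewrite}
If \textup{(a)} holds, then for all $m\in\N$ we have
\[\Theta_m(\bs s)=\sum_{\bs H}\prod_{v\in V}[L_v:K_v+U_v]^{-s_v}\,[U_v:K_v\cap U_v]^{-ms_v}\,[K_v\cap J_v:H_v]^{mn_v-s_v},\]
where $\bs H$ runs over the subrepresentations of finite index in $\bs J$.
\end{pro}

\begin{proof}
Let $\bs\Lambda$ be a family of finite-index submodules $\Lambda_v\le L_v^{*m}$, and put $H_v=\Lambda_v\cap J_v$. By~(a), all maps $f_{e,i}$ take values in $\bs J$. So $\bs\Lambda$ is a subrepresentation if and only if, for all $v$,
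\[\Lambda_v\le\mathcal K_v:=\bigcap_{i=1}^m\rho_i^{-1}(K_v).\]
As $\mathcal K_v\cap J_v=K_v\cap J_v$, this forces $\bs H$ to be a subrepresentation. Once $\bs H$ is fixed, the conditions at different vertices are independent, and we drop the subscript $v$.

The map $(x_1,\dots,x_m,u)\mapsto(x_1+u,x_2-x_1,\dots,x_m-x_1)$ is an isomorphism $L^{*m}\to L\oplus U^{m-1}$. It carries $\mathcal K$ onto $K\oplus(K\cap U)^{m-1}$. Therefore
\[[L^{*m}:\mathcal K]=[L:K]\,[U:K\cap U]^{m-1}=[L:K+U]\,[U:K\cap U]^m.\]
The quotient $\mathcal K/(K\cap J)$ is free of rank $mn$, so $\mathcal K\simeq A^{mn}\oplus(K\cap J)$. A finite-index submodule $\Lambda\le\mathcal K$ meeting $J$ in $H$ is specified by its projection to $A^{mn}$ and an arbitrary linear map from that projection to $(K\cap J)/H$. Summing over these $\Lambda$ gives
\[\sum_\Lambda[\mathcal K:\Lambda]^{-s}=\zeta_{A^{mn}}(s)\,[K\cap J:H]^{mn-s}.\]
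The claim follows from the last two displays.
\end{proof}

\subsection{Subrepresentations of fixed index}
We no longer assume~(a). For $\bs d\in\N_0^V$, let $a_{\bs d}(m)$ be the number of subrepresentations of $\bs L^{*m}$ having index $q^{d_v}$ at each vertex $v$.

\begin{pro}\label{pro:stable}
There are polynomials $P_{\bs d,j}\in\Q[Y]$ such that
\[a_{\bs d}(m)=\sum_{j=0}^{|\bs d|}\binom mjP_{\bs d,j}(q^m)\qquad\text{for all }m>|\bs d|.\]
If \textup{(a)} fails, then $P_{\bs d,1}\ne0$ for some $\bs d\neq0$.
\end{pro}

\begin{proof}
Call $i\in[m]$ \emph{active} for a subrepresentation $\bs\Lambda$ if $\epsilon_if_e(U_v)\not\le\Lambda_{v'}$ for some arrow $e\colon v\to v'$. The map $f_{e,i}$ kills $\epsilon_{i'}U_v$ for $i'\ne i$. Hence $i$ is inactive if $\epsilon_iU_v\le\Lambda_v+\sum_{i'<i}\epsilon_{i'}U_v$ for all $v$. In other words, the chain $\bigoplus_v(\Lambda_v+\sum_{i'\le i}\epsilon_{i'}U_v)$ grows strictly at every active $i$. So at most $|\bs d|$ indices are active.

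Fix $j$, and let $m>j$. We claim that the number of $\bs\Lambda$ counted by $a_{\bs d}(m)$ whose active indices all lie in $[j]$ is a polynomial in $q^m$. Let $\bs X_m$ be the representation of the fixed quiver $Q^{*(j+1)}$ with modules $L_v^{*m}$ and maps
\[f_{e,1},\ \dots,\ f_{e,j},\qquad g_e\colon(x_1,\dots,x_m,u)\mapsto f_e(u).\]
We have $f_{e,i}(x_1,\dots,x_m,u)=\epsilon_if_e(x_i)+f_e(u)$. Thus the $\bs\Lambda$ in question are the subrepresentations of $\bs X_m$, of the given index, that contain all $\epsilon_if_e(U_v)$ with $i>j$.

Call a homomorphism from $\bs X_m$ \emph{good} if it kills these submodules. The number we want is the sum, over the finitely many isomorphism classes of representations $\bs C$ with $|C_v|=q^{d_v}$, of the number of good epimorphisms onto $\bs C$ divided by $|\Aut\bs C|$. By M\"obius inversion over the subrepresentations of $\bs C$, it suffices to show that the number of good homomorphisms to a finite representation $\bs C$ is a polynomial in $q^m$.

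Now $\bs X_m$ is the direct sum of the subrepresentation $(U_v^j\oplus J_v)_v$, which does not depend on $m$, and $m-j$ copies of $(U_v)_v$ with zero arrows. Fix a homomorphism on the first summand. Goodness then imposes one and the same inhomogeneous linear system on the restriction to each of the $m-j$ copies. Its solution set is empty or a coset of a finite $A$-module that depends only on $\bs C$. So there are $\kappa q^{c(m-j)}$ good homomorphisms, with $\kappa,c\in\N_0$ independent of $m$. This proves the claim.

By symmetry in the indices and inclusion--exclusion, the number of $\bs\Lambda$ whose set of active indices is a given $j$-element set is a polynomial $P_{\bs d,j}(q^m)$ for $m>j$. This gives the formula.

Finally, suppose that (a) fails. For large $c$ there is an arrow with $f_e(U_v)\not\le\pi^cU_{v'}\oplus J_{v'}$. The modules $\pi^cU_v\oplus U_v^{m-1}\oplus J_v$ form a subrepresentation of $\bs L^{*m}$ whose only active index is $1$. Hence $P_{\bs d,1}\ne0$ for $\bs d=(cn_v)_v$.
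\end{proof}

\subsection{Proof of Theorem~\ref{thm:quiver}}
Assume~(a). To a subrepresentation $\bs H$ of finite index in $\bs J$, attach the tuple $\bs y\in\N_0^{3|V|}$ of the logarithms to base $q$ of the indices in Proposition~\ref{pro:rewrite}. The modules involved are definable from $\bs H$ and the matrix entries $\bs a$ of the $f_e$, and logarithms of indices are valuations of determinants. Also
\[[J_v:H_v]\le[L_v:K_v]\,[K_v\cap J_v:H_v]\le q^{|\bs y|}.\]
We thus have a definable family of lattices, whose formula depends only on $Q$ and the ranks. By Proposition~\ref{pro:rewrite}, the series $\Theta_m$ arises from $\Psi_{A,\bs a}$ by substituting $q^{-s_v}$, $q^{-ms_v}$, and $(q^m)^{n_v}q^{-s_v}$ for the three variables at $v$. Parts~(1) and~(2) follow from Proposition~\ref{pro:rational}.

For part~(3), put $t_v=q^{-s_v}$ and work in the integral domain $\Q[\xi,Y][[\bs t]]$. Let
\[\Xi=\sum_{\bs d}\sum_{j\le|\bs d|}\binom\xi jP_{\bs d,j}(Y)\,\bs t^{\bs d}.\]
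By~\eqref{equ:abelian}, there is a unit $\Xi_0\in\Q[Y][[\bs t]]$ that specializes to $\prod_v\zeta_{A^{mn_v}}(s_v)$ at $Y=q^m$. Suppose that $W$ exists. Clearing denominators gives finitely many polynomials $R_{\bs b},S_{\bs b}$, indexed by $\bs b\in\N_0^V$ and not all zero, such that for all large $m$
\[\sum_{\bs b}\bs t^{m\bs b}\Bigl(R_{\bs b}(q^m,\bs t)\,\zeta_{\bs L^{*m}}(\bs s)-S_{\bs b}(q^m,\bs t)\,\Xi_0(q^m,\bs t)\Bigr)=0.\]
Choose $\bs b$ minimal in the componentwise order with $(R_{\bs b},S_{\bs b})\ne(0,0)$. For $m>|\bs d|$, only this $\bs b$ contributes to the coefficient of $\bs t^{m\bs b+\bs d}$. So each coefficient of $R_{\bs b}\Xi-S_{\bs b}\Xi_0$ is a polynomial in $(\xi,Y)$ that vanishes at $(m,q^m)$ for all large $m$. Such a polynomial is zero. Hence $R_{\bs b}\Xi=S_{\bs b}\Xi_0$, and therefore $R_{\bs b}\ne0$. Differentiating gives $\partial\Xi/\partial\xi=0$, so $P_{\bs d,j}=0$ for all $j\ge1$. By Proposition~\ref{pro:stable}, condition~(a) holds.\qed

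\subsection{Proof of Theorem~\ref{thm:local}}
Write $L=U\oplus J$, so that $L_0*L=U\oplus L_0$. View this as a representation of a quiver with one vertex, the loops being the left and right multiplications by the elements of bases of $U$ and of $L_0$. With the subrepresentation $L_0$ it is a split pair, and (a) says that $[L,L]\le J$. The module underlying its $m$-th power is that of $L_0*L^{*m}$. If $f_e$ is multiplication by $b$, then $f_{e,i}$ is multiplication by $\epsilon_i(b)$, because $[U,L_0]=[L_0,U]=0$. So the subrepresentations are the ideals of $L_0*L^{*m}$, and Theorem~\ref{thm:quiver} applies.\qed

\section{Ideal zeta functions and central characters}\label{sec:central}

\subsection{Proof of Theorem~\ref{thm:moment}}
Let $L_1,\dots,L_m$ be $J$-marked $A$-algebras. We regard them as ideals of $\mathcal L=L_1*\dots*L_m$.

\begin{lem}\label{lem:glue}
Restriction is a bijection from the $B$-valued central characters $(I,\phi)$ of $\mathcal L$ to the tuples of $B$-valued central characters $(N_i,\phi_i)$ of the $L_i$ that agree on $J$. Under this bijection,
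\[[\mathcal L:Z(I)]=\prod_i[L_i:Z(N_i)],\qquad\operatorname{im}\phi=\sum_i\operatorname{im}\phi_i.\]
\end{lem}

\begin{proof}
Let $I$ be an ideal of finite index, and put $N_i=I\cap L_i$. If $x=\sum x_i$ with $x_i\in L_i$, and if $y\in L_i$, then $[x,y]=[x_i,y]$ and $[y,x]=[y,x_i]$ lie in $L_i$. Hence
\begin{equation}\label{equ:center}
Z(I)=Z(N_1)+\dots+Z(N_m).
\end{equation}
Each $Z(N_i)$ contains $J$, and $\mathcal L/J=\bigoplus L_i/J$. This gives the formula for the index. If $\phi\colon Z(I)\to B$ has kernel $I$, then its restriction $\phi_i$ to $Z(N_i)$ has kernel $N_i$. By~\eqref{equ:center}, these restrictions determine $\phi$ and its image.

Conversely, central characters $(N_i,\phi_i)$ that agree on $J$ glue to a linear map $\phi$ on $Z=\sum Z(N_i)$. Its kernel $I$ has finite index, and it is an ideal because $[Z,\mathcal L]+[\mathcal L,Z]\le\sum N_i\le I$. Since $Z\cap L_i=Z(N_i)$, we have $I\cap L_i=N_i$. Now $Z(I)=Z$ by~\eqref{equ:center}, so $(I,\phi)$ is a central character with the given restrictions.
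\end{proof}

The lemma shows that $F_{\mathcal L}=\prod_iF_{L_i}$. On the other hand, Definition~\ref{def:character} gives
\[\sum_\theta F_{\mathcal L}(B,\theta;s)=\sum_I[\mathcal L:Z(I)]^{-s}\,|\Inj(Z(I)/I,B)|.\]
Sum over $B$ with the weights of Lemma~\ref{lem:mass}. The ideal $I$ then contributes $[\mathcal L:Z(I)]^{-s}[Z(I):I]^{-s}=[\mathcal L:I]^{-s}$. Taking all $L_i=L$ proves~\eqref{equ:moment}.\qed

\begin{exm}\label{exm:M3}
Let $L$ be the Lie algebra with basis $x_0,\dots,x_3$ and nonzero brackets $[x_0,x_1]=x_2$ and $[x_0,x_2]=x_3$. Let $J=Ax_3$ be its center, and put $b=\theta(x_3)$. Then
\[F_L(B,\theta;s)=|B|^2\,|Ab|^{-2s}\sum_{b'\in B}|Ab'|^{-s}\,|Ab+Ab'|^{-s}.\]
Indeed, let $|Ab|=q^c$. For any central character extending $\theta$ we have $Z(N)\cap[L,L]=\langle\pi^cx_2,x_3\rangle$. So $b'=\phi(\pi^cx_2)$ determines $N\cap[L,L]$. An element $\sum a_ix_i$ lies in $Z(N)$ if and only if $a_0x_2\in N$ and $a_1x_2+a_2x_3\in N$. These conditions have indices $|Ab|\,|Ab'|$ and $|Ab|\,|Ab+Ab'|$. Conversely, each $b'\in B$ defines a submodule $Z$ in this way, and each of the $|B|^2$ extensions of $\phi$ from $Z\cap[L,L]$ to $Z$ is a central character.
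\end{exm}

\subsection{Proof of Theorem~\ref{thm:uniform}}
We work with a $J$-marked $A$-algebra $L$ of rank $h$. Write $J=Az$, allowing $z=0$. The plan is to apply Proposition~\ref{pro:rational} once, to a family that does not involve $m$, and to pass to $L^{*m}$ by Presburger summation alone.

\smallskip\noindent\emph{Step 1: a family of lattices.}
Consider the pairs $(N,K)$ in which $N$ is an ideal of finite index in $L$ and $K$ is a submodule with $\pi K\le N\le K\le Z(N)$. Write $[L:Z(N)]=q^w$ and $[K:N]=q^\delta$. There exist a basis $b_1,\dots,b_h$ of $Z(N)$ and elements $u_c,u'_c\in A$, of respective valuations $\lambda_c\ge\mu_c$, such that
\[K=\langle u_1b_1,\dots,u_hb_h\rangle,\qquad z\equiv u'_1b_1+\dots+u'_hb_h\pmod K.\]
Let $(\lambda,\mu)\in\N_0^{2h}$ be the lexicographically least tuple arising in this way. After rescaling the $b_c$ by units, we obtain an isomorphism
\begin{equation}\label{equ:shape}
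Z(N)/K\simeq\bigoplus_{c=1}^hA/\pi^{\lambda_c},\qquad z\mapsto(\pi^{\mu_c})_c.
\end{equation}
The tuple $\bs y=(w,\delta,\lambda,\mu)$ is definable from $(N,K)$, the structure constants of $L$, and the coordinates of $z$. Moreover $[L:N]=q^{w+\delta+|\lambda|}$. So the pairs $(N,K)$ form a definable family of lattices, whose formula depends only on $h$. Let $a(\bs y)$ be the number of pairs with tuple $\bs y$. In the setting of part~(1), Proposition~\ref{pro:rational}(2) gives
\begin{equation}\label{equ:single}
\sum_{\bs y}a(\bs y)\bs T^{\bs y}=\sum_{j=1}^r\#\psi_j(k)\,W_j(q,\bs T)\qquad\text{for }\operatorname{char}k\ge M.
\end{equation}
These are the $M$ and $\psi_j$ of the theorem. In the setting of part~(2), Proposition~\ref{pro:rational}(1) gives $M_h$ and the same identity with a single standard function on the right.

\smallskip\noindent\emph{Step 2: a formula in terms of $a(\bs y)$.}
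For each ideal $I$ of finite index in $L^{*m}$ there is a unique partition $\nu$, with at most $mh$ parts, such that $Z(I)/I\simeq A_\nu$. There are then $|\Aut A_\nu|$ surjective $A_\nu$-valued central characters with kernel $I$. By Lemma~\ref{lem:glue},
\[\zeta_{L^{*m}}(s)=\sum_\nu\frac{t^{|\nu|}}{|\Aut A_\nu|}\sum_{N_1,\dots,N_m}e_\nu(N_1,\dots,N_m)\prod_i[L:Z(N_i)]^{-s}.\]
Here $e_\nu$ counts the tuples of injections $Z(N_i)/N_i\to A_\nu$ that agree at $z$ and are jointly surjective. We restrict the sum to those $N_i$ with $[Z(N_i):N_i]\le q^{|\nu|}$, as the other terms vanish.

Next we remove the injectivity condition. For a finite module $C$, the sum of $(-1)^\delta q^{\binom\delta2}$ over all submodules isomorphic to some $k^\delta$ is $1$ if $C=0$ and $0$ otherwise; this is the $q$-binomial theorem. Apply this to the kernel of each map $Z(N_i)/N_i\to A_\nu$, and write the submodules as $K_i/N_i$. We are left with tuples of arbitrary maps $Z(N_i)/K_i\to A_\nu$ that agree at $z$ and are jointly surjective. These are the epimorphisms from the module $P$ obtained from $\bigoplus_iZ(N_i)/K_i$ by identifying the $m$ images of $z$. By~\eqref{equ:shape}, the module $P$ depends only on the tuples $\bs y_i=(w_i,\delta_i,\lambda_i,\mu_i)$. Thus
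\begin{equation}\label{equ:kernel}
\zeta_{L^{*m}}(s)=\sum_{(\nu,\bs y_1,\dots,\bs y_m)\in D}\frac{|\Epi(P,A_\nu)|}{|\Aut A_\nu|}\;t^{|\nu|+\sum_iw_i}\prod_{i=1}^m(-1)^{\delta_i}q^{\binom{\delta_i}2}a(\bs y_i),
\end{equation}
where $D$ is the set of non-negative integer points satisfying
\[\nu_1\ge\dots\ge\nu_{mh},\qquad\delta_i\le h,\qquad\mu_{ic}\le\lambda_{ic},\qquad\delta_i+|\lambda_i|\le|\nu|.\]
The exponent of $t$ has finite fibers on $D$.

\smallskip\noindent\emph{Step 3: the type of $P$.}
Let $j\ge0$. The $i$-th module~\eqref{equ:shape} has $q^{\sum_c\min(j,\lambda_{ic})}$ homomorphisms to $A/\pi^j$. Their values at $z$ are equidistributed in the submodule of length
\[d_i(j)=\max_c\bigl(\min(j,\lambda_{ic})-\mu_{ic}\bigr)_+.\]
The submodules of $A/\pi^j$ form a chain. So $|\Hom(P,A/\pi^j)|=q^{\ell(j)}$, where
\[\ell(j)=\min_id_i(j)+\sum_{i=1}^m\Bigl(\sum_{c=1}^h\min(j,\lambda_{ic})-d_i(j)\Bigr).\]
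This is a piecewise linear function of $j,\bs y_1,\dots,\bs y_m$, independent of $A$. We have $|\Hom(P,A_\nu)|=q^{\sum_b\ell(\nu_b)}$, and $c_j(P)=\ell(j)-\ell(j-1)$ lies between $0$ and $mh$. Similarly, $|\Hom(A_\nu,A_\nu)|=q^{\sum_{b,b'}\min(\nu_b,\nu_{b'})}$.

Partition $D$ into finitely many Presburger sets, independent of $A$, on each of which these two exponents are affine and the bounded quantities $\delta_i$, $\nu'_1$, $\nu'_{\nu_b}$, $c_{\nu_b}(P)$ (for $b\le\nu'_1$) are constant. By Lemma~\ref{lem:epi}, on each piece the summand of~\eqref{equ:kernel} has the form
\[R(q)\,q^{\eta}\,t^{|\nu|+\sum_iw_i}\,a(\bs y_1)\cdots a(\bs y_m),\]
where $\eta$ is affine with integer coefficients and $R(X)$ is standard.

\smallskip\noindent\emph{Step 4: summation.}
Each $W_j$ in~\eqref{equ:single} is a finite sum of terms
\[\frac{R'(X)\,\bs T^{\bs b_0}}{\prod_{l=1}^g(1-X^{a_l}\bs T^{\bs b_l})}=R'(X)\sum_{\bs u\in\N_0^g}X^{\sum_lu_la_l}\,\bs T^{\bs b_0+\sum_lu_l\bs b_l},\]
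with $R'$ standard and $\bs b_1,\dots,\bs b_g$ nonzero and non-negative. The map $\bs u\mapsto\bs b_0+\sum u_l\bs b_l$ has finite fibers. Substitute these expansions for $a(\bs y_1),\dots,a(\bs y_m)$. The coefficient of $\#\psi_{j_1}(k)\cdots\#\psi_{j_m}(k)$ becomes a finite combination, with standard coefficients, of sums over the preimages of the pieces of $D$. These sums do not depend on $A$ except through $X=q$ and $Y=t$, and they satisfy the hypotheses of Lemma~\ref{lem:presburger}. This proves both parts of the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $C$ be the free abelian group on the eleven symbols appearing in the matrix
\[\mathcal N=\begin{pmatrix}z_1&x_1&x_2&y&z_2\\x_1&x_2&x_3&e_1&u\\y&e_2&e_3&x_3+u+z_2&e_4\end{pmatrix}.\]
Let $L=\langle g_1,g_2,g_3,g'_1,\dots,g'_5\rangle_\Z\oplus C$ be the Lie ring with $[g_i,g'_j]=\mathcal N_{ij}$, all other brackets of basis elements being zero unless forced by antisymmetry. Then $[L,L]=C$ is central. Put $J=\langle z_1,z_2\rangle$.

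Let $\mathcal G$ be the ring of $\Q$-valued functions on the primes, where two functions are identified if they agree for almost all $p$. It is an algebra over the field $\Q(p)$. Suppose, for a contradiction, that all the ideal counting functions in the theorem lie in a finitely generated subalgebra $\mathcal S\subseteq\mathcal G$. We are free to adjoin finitely many elements to $\mathcal S$. By Theorem~\ref{thm:uniform}(1), applied to $L/J$ marked with the zero module, we may assume that $\mathcal S$ also contains the ideal counting functions of all direct powers $(L/J)^m$.

\smallskip\noindent\emph{Step 1: moments of point counts.}
Take $A=\Z_p$. Since $F_L(B,0;s)=F_{L/J}(B,0;s)$, the difference $\zeta_{L^{*m}}-\zeta_{(L/J)^m}$ is the part of~\eqref{equ:moment} with $\theta\ne0$. If $(N,\phi)$ extends such a $\theta$, then $L/N$ is not abelian, so $L/Z(N)$ is not cyclic. Thus $t^2$ divides $F_L(B,\theta;s)$. Only $B=\F_p$ can therefore contribute to the coefficient of $t^{2m+1}$ in the difference.

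An $\F_p$-valued central character restricts to a linear map $\chi\colon C\to\F_p$. This map determines $Z(N)=\{x:\chi([x,L])=0\}$, which has index $p^{2\rk\chi(\mathcal N)}$. Conversely, each $\chi$ has $p^8$ extensions to this submodule, and all are central characters. Let $E_\theta$ be the number of extensions $\chi$ of $\theta$ with $\rk\chi(\mathcal N)=1$. It depends only on the line spanned by $\theta$, and the coefficient of $t^{2m+1}$ is
\[\frac{p^{8m}}{p-1}\sum_{\theta\ne0}E_\theta^m=p^{8m}\Bigl(E_{(0,1)}^m+\sum_{\lambda\in\F_p}E_{(1,\lambda)}^m\Bigr).\]
Here we identify $\theta$ with $(\theta(z_1),\theta(z_2))$.

Let $\theta=(1,\lambda)$, and put $\xi=\chi(x_1)$ and $\eta=\chi(y)$. The matrix $\chi(\mathcal N)$ has rank one exactly when its second and third rows are $\xi$ and $\eta$ times the first. This determines $\chi$ in terms of $(\xi,\eta)$ and imposes the single equation $\eta^2=\xi^3+\lambda\xi+\lambda$. So $E_{(1,\lambda)}=p-\tau(\lambda,\lambda)$, where
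\[\tau(a,b)=p-|\{(\xi,\eta)\in\F_p^2:\eta^2=\xi^3+a\xi+b\}|.\]
Adjoin $E_{(0,1)}$ to $\mathcal S$. By the binomial theorem, $\sum_\lambda\tau(\lambda,\lambda)^m\in\mathcal S$ for all $m$.

\smallskip\noindent\emph{Step 2: traces of Hecke operators.}
Let $p\ge5$. We have $\tau(0,0)=0$ and $\tau(c^2a,c^3b)=\pm\tau(a,b)$ for $c\in\F_p^\times$. Every pair $(a,b)$ with $ab\ne0$ is uniquely of the form $(c^2\lambda,c^3\lambda)$. Choosing a primitive root $\omega$ for each $p$, we get for $m\ge1$
\[\frac1{p-1}\sum_{a,b}\tau(a,b)^{2m}=\sum_\lambda\tau(\lambda,\lambda)^{2m}+\frac12\sum_{i=0}^1\tau(\omega^i,0)^{2m}+\frac13\sum_{i=0}^2\tau(0,\omega^i)^{2m}.\]
Adjoin the five functions $\tau(\omega^i,0)$ and $\tau(0,\omega^i)$ to $\mathcal S$. Then the left side lies in $\mathcal S$ for all $m$. The same holds if we omit the singular pairs, since these are $(0,0)$ and $p-1$ pairs with $\tau=\pm1$.

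Let $\tr_\kappa(p)$ be the trace of the Hecke operator $T_p$ on the cusp forms of even weight $\kappa\ge4$ for $\mathrm{SL}_2(\Z)$. Define polynomials $U_j$ by $\sum_jU_j(\tau,p)x^j=(1-\tau x+px^2)^{-1}$. Birch's form of the trace formula (see~\cite{Birch} and~\cite{KP}) reads
\[\tr_\kappa(p)=-1-\frac1{p-1}\sum_{4a^3+27b^2\ne0}U_{\kappa-2}(\tau(a,b),p).\]
As $U_{\kappa-2}$ is a polynomial in $\tau^2$ and $p$, all the functions $\tr_\kappa$ lie in $\mathcal S$.

\smallskip\noindent\emph{Step 3: independence of the traces.}
Suppose that $\mathcal S$ has $r$ generators. Choose distinct weights $\kappa_0,\dots,\kappa_r$ in which nonzero cusp forms exist. There is then a nonzero polynomial $R$ over $\Q$ with
\[R(p,\tr_{\kappa_0}(p),\dots,\tr_{\kappa_r}(p))=0\qquad\text{for almost all }p.\]
After dividing by a power of $p-1$, we may assume that $R(1,\cdot)\ne0$.

Fix a prime $\ell$, and let $f$ run over the normalized cuspidal eigenforms of level one and of these weights. Deligne's representation $\varrho_f\colon\mathrm{Gal}(\overline\Q/\Q)\to\mathrm{GL}_2(\overline\Q_\ell)$ has the $T_p$-eigenvalue of $f$ as its Frobenius trace at each $p\ne\ell$~\cite{Deligne}. The Zariski closure of its image contains $\mathrm{SL}_2$~\cite{Ribet}. If $f$ has weight $\kappa$, then $\varrho_f$ is Hodge--Tate at $\ell$, with weights differing by $\kappa-1$~\cite{Faltings}.

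Let $\mathbf G$ be the Zariski closure of the image of $\chi_\ell\oplus\bigoplus_f\varrho_f$, where $\chi_\ell$ is the cyclotomic character. It is reductive. The derived group $\mathbf H$ of its identity component $\mathbf G^\circ$ is semisimple, and each $\varrho_f$ maps it onto $\mathrm{SL}_2$. So exactly one almost simple factor of $\mathbf H$ acts nontrivially in $\varrho_f$. The Lie algebra of this factor is isomorphic, as a $\mathbf G^\circ$-module, to the trace-zero adjoint representation of $\varrho_f$. The latter has Hodge--Tate weights $0,\pm(\kappa-1)$, which do not change on restriction to an open subgroup. Forms of different weights therefore give different factors.

Thus $\mathbf H$ is an almost direct product of connected groups $\mathbf H_0,\dots,\mathbf H_r$, where $\mathbf H_i$ acts trivially outside weight $\kappa_i$. The function $\Sigma_i=\sum_{f\text{ of weight }\kappa_i}\tr\varrho_f$ is the character of a nontrivial representation of $\mathbf H_i$, so it takes infinitely many values there. By Chebotarev's theorem, $R(\chi_\ell,\Sigma_0,\dots,\Sigma_r)$ vanishes on $\mathbf G$. On $\mathbf H$ we have $\chi_\ell=1$. Hence $R(1,\cdot)$ vanishes on a product of infinite sets, which is a contradiction.\qed

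\subsection{Proof of Theorem~\ref{thm:degree}}
Put $n=\rk\bar L\ge1$ and $d=\rk J$. Let $p^{e_p}$ be the exponent of the $p$-torsion of $\bar L/[\bar L,\bar L]$; thus $e_p=0$ for almost all $p$. For an ideal $Z$ of finite index in $\bar L_p$, abbreviate $w=w(Z)$ and $c_j=c_j(T_Z)$. Since $p^w[\bar L_p,\bar L_p]\le[Z,\bar L_p]$, the module $T_Z$ has rank $n_0$ and its torsion is killed by $p^{w+e_p}$. Hence
\begin{equation}\label{equ:tail}
c_j=n_0\qquad\text{for }j>w+e_p.
\end{equation}
In particular, the left side of~\eqref{equ:gamma} is finite. Note also that~\eqref{equ:gamma} is preserved when $\sigma$ increases.

\smallskip\noindent\emph{The upper bound.}
Let $\sigma>\gamma$, and let $s=\sigma m+s_0$ with $s_0>\rk L\ge\max(n,d+1)$. Take $A=\Z_p$ and $B=A_\nu$. For a central character $(N,\phi)$, the quotient $Z=Z(N)/J$ is an ideal of $\bar L_p$. Two central characters with the same $Z$ and the same $\theta$ differ by an element of $\Hom(T_Z,B)$. So
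\[F_L(B,\theta;s)\le\sum_Zp^{-ws+\sum_jc_j\nu'_j}.\]
For $x\ge0$ we have $c_jx\le\sigma x+x^2/m+\frac m4(c_j-\sigma)_+^2$. Apply this with $x=\nu'_j$ and use~\eqref{equ:gamma}. The finitely many exceptional pairs $(p,Z)$ give constants $\kappa_p$, independent of $B$ and equal to $1$ for almost all $p$, such that
\[F_L(B,\theta;s)\le\kappa_p\,|B|^\sigma\,p^{\frac1m\sum_j(\nu'_j)^2}\,\zeta_{\Z_p^n}(s_0).\]
Insert this into~\eqref{equ:moment}. There are $|B|^d$ maps $\theta$, so the bound on $|\Aut B|$ in Lemma~\ref{lem:epi} yields
\[\zeta_{(L\otimes\Z_p)^{*m}}(s)\le\kappa_p^m\,\zeta_{\Z_p^n}(s_0)^m\sum_\nu(2p^{d-s_0})^{|\nu|}=\frac{\kappa_p^m\,\zeta_{\Z_p^n}(s_0)^m}{\prod_{j\ge1}\bigl(1-(2p^{d-s_0})^j\bigr)}.\]
The product of the right side over all primes converges. By the Euler product, $\alpha(L^{*m})\le s$. Now let $\sigma\to\gamma$ and $s_0\to\rk L$.

\smallskip\noindent\emph{The lower bound.}
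The algebra $L^{*m}$ maps onto $\bar L^m$, and hence onto the abelian algebra $\Z^{mn_0}$. This settles the case $\gamma=n_0$. Otherwise let $n_0\le\sigma<\gamma$, and put $s=\sigma m-1$. Infinitely many pairs $(p,Z)$ violate~\eqref{equ:gamma}. By~\eqref{equ:tail}, only finitely many of them have $w=0$, so their indices $p^w$ are unbounded.

For such a pair, define a partition $\nu$ by $\nu'_j=\lfloor m(c_j-\sigma)_+/2\rfloor$. Every submodule of $T_Z^m$ with quotient $A_\nu$ lifts to an ideal of $\bar L_p^m$ of index $i=p^{mw+|\nu|}$. Let $a_i$ be the number of ideals of index $i$ in $L^{*m}$. By Lemma~\ref{lem:epi},
\begin{align*}
\log_p(a_ii^{-s})&\ge\sum_j\nu'_j\bigl(m(c_j-\sigma)-\nu'_j\bigr)-\sigma m^2w+mw\\
&\ge\frac{m^2}4\sum_j(c_j-\sigma)_+^2-|\{j:c_j>\sigma\}|-\sigma m^2w+mw\ \ge\ -e_p.
\end{align*}
The last step uses~\eqref{equ:tail} and the failure of~\eqref{equ:gamma}. So infinitely many terms of $\sum_ia_ii^{-s}$ are at least $\prod_pp^{-e_p}>0$, and the series diverges. Hence $\alpha(L^{*m})\ge\sigma m-1$, and we let $\sigma\to\gamma$.\qed

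\begin{exm}\label{exm:free}
Let $L$ be the free nilpotent Lie ring of class three on six generators, and let $J$ be its center. Then $\bar L$ is free nilpotent of class two. For an ideal $Z$ of $\bar L_p$, put $P=\bar L_p/(Z+[\bar L_p,\bar L_p])$. The torsion of $T_Z$ embeds in $[\bar L_p,\bar L_p]/[Z,\bar L_p]\simeq\bigwedge^2P$. Therefore
\[c_j(T_Z)\le6+\binom{c_j(P)}2,\qquad\sum_jc_j(P)\le w(Z),\]
with equality in both when $Z\ge[\bar L_p,\bar L_p]$. Such ideals with $P\simeq\F_p^i$ exist for every $p$ and every $0\le i\le6$. So $\gamma$ is the least $\sigma$ with $(6+\binom i2-\sigma)_+^2\le4\sigma i$ for all these $i$, namely
\[\gamma=\max_{0\le i\le6}\Bigl(\sqrt{6+\tbinom{i+1}2}-\sqrt i\Bigr)^2=33-18\sqrt2.\]
\end{exm}

\end{document}
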